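\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{cyr}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{cyr}{"58}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Nm}{\operatorname N}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\ord}{\operatorname{ord}}
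\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\eps}{\varepsilon}

\title{Spin Symbols, Higher Cassels Pairings, and Prime Densities\\
for the $3/5$ Congruent Number Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A_m:y^2=x(x-m)(x+4m)$. For primes $p\equiv11\pmod{40}$, Lei and Xu
computed the second Cassels--Tate pairing of $A_{5p}$, and asked for its
distribution and whether it has a governing field. We reduce this pairing to
one Jacobi symbol and prove that it is nondegenerate for half of these primes,
with a power saving. Under GRH it has no governing field. We then prove a
reciprocity law for the third pairing in terms of a quartic spin symbol. For
$d=89$ and infinitely many other primes $d$, it shows unconditionally that
$\Sha(A_{dp})[2^\infty]$ is $(\Z/4\Z)^2$ for one half, and $(\Z/8\Z)^2$ for one
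quarter, of the primes $p$ in explicit progressions.
\end{abstract}

\section{Introduction}

Fix the angle $\theta$ with $\cos\theta=3/5$. A positive integer $2m$ is
$\theta$-congruent exactly when $A_m:y^2=x(x-m)(x+4m)$ has positive rank. Suppose
that $\Sel_2^0(A_m)$, the $2$-Selmer group modulo rational $2$-torsion, has
dimension two. Since the Cassels--Tate pairing is alternating,
\[
 \Sel_{2^\infty}(A_m)\simeq(\Z/2^{a_m}\Z)^2,\qquad 1\le a_m\le\infty,
\]
where $a_m=\infty$ stands for $(\Q_2/\Z_2)^2$. If $a_m$ is finite, the rank is
zero and this group is $\Sha(A_m)[2^\infty]$.

Let $\PP_5$ be the set of primes $p\equiv11\pmod{40}$. For $p\in\PP_5$ write
\begin{equation}\label{eq:ab}
 p=a^2-5b^2,\qquad a,b>0,\quad 4\mid a,\quad b\text{ odd}.
\end{equation}
Lei and Xu \cite[Theorem 1.2]{LX} attach a sign $\varrho(p)$ to a rational point
on a conic depending on $a,b$. They prove that $a_{5p}\ge2$, with equality if and
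only if $\varrho(p)=1$. They also identify $\varrho(p)$ with the Legendre symbol
of $((p-1)/5)!$, with a Pell symbol, and with a class number congruence. In
\cite[Section 6]{LX} they ask whether $\varrho$ has a limiting distribution,
whether it has a governing field, and what the later pairings are.

Smith's distribution theorems \cite{Smith} concern all quadratic twists, among
which the primes have density zero. The $2$-primary Birch--Swinnerton-Dyer formula
announced in \cite{OA} ties $a_m$ to a central $L$-value, but does not tell how
either varies over primes. We use neither. The work closest to ours is the theory
of spins of Friedlander--Iwaniec \cite{FI} and
Friedlander--Iwaniec--Mazur--Rubin \cite{FIMR}. Milovic \cite{Milovic} and Koymans
\cite{Koymans} applied it to $16$-ranks of class groups, the analogue of the second
pairing; see also \cite{BH}. Koymans and Milovic \cite{KM} excluded governing
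fields for $16$-ranks under a conjecture on short character sums.

Our first theorem answers the distribution question. For a set of primes $\PP$,
put $\PP(X)=\PP\cap[1,X]$.

\begin{theorem}\label{thm:A}
Let $p\in\PP_5$, and let $\eps_a\in\{\pm1\}$ be congruent to $a$ modulo $5$. Then
\begin{equation}\label{eq:closed}
 \varrho(p)=\eps_a\leg{2a}{a+5b}.
\end{equation}
There is $\beta>0$ such that
\[
 \#\{p\in\PP_5(X):a_{5p}=2\}=\tfrac12\#\PP_5(X)+O(X^{1-\beta}).
\]
\end{theorem}

\begin{theorem}\label{thm:B}
Assume the Riemann hypothesis for Hecke $L$-functions (GRH). For every finite
Galois extension of $\Q$ and every class function $f$ on its group,
\[
 \sum_{p\in\PP_5(X)}\varrho(p)f(\Frob_p)\ll_{f,\eps}X^{11/12+\eps}.
\]
In particular $\varrho$ has no governing field.
\end{theorem}

We next go one pairing further. Call a prime $d\equiv1,9\pmod{40}$
\emph{auxiliary} if the fundamental unit of $\Q(\sqrt d)$ is a square modulo the
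primes above $5$. An example is $d=89$, with unit $500+53\sqrt{89}$. By Scholz's
reciprocity law the condition says that $\phi=(1+\sqrt5)/2$ is a square modulo
$d$, so there are infinitely many auxiliary primes. For such $d$ put
\[
 \PP_d=\{p\text{ prime}:p\equiv7,23\ (\mathrm{mod}\ 40),\
 p\text{ is a fourth power modulo }d\}.
\]

\begin{theorem}\label{thm:C}
Let $d$ be $5$ or an auxiliary prime, and let $p\in\PP_d$. Then
$\Sel_2^0(A_{dp})$ has dimension two and $a_{dp}\ge2$. There are explicit classes
$u_1,u_2\in\Sel_4(A_{dp})$ such that
$\omega=\exp(2\pi i\langle u_1,u_2\rangle_{\mathrm{CT}})$ has order $4$, $2$ or $1$
according as $a_{dp}=2$, $a_{dp}=3$ or $a_{dp}\ge4$. For all but finitely many $p$,
\begin{equation}\label{eq:law}
 \omega=c(z)\,R(p)\,[z]^{\pm1}.
\end{equation}
Here $z$ is the element of a fixed quartic field attached to $p$ in
Section~\ref{sec:param}, and $[z]$ is the quartic symbol \eqref{eq:symbol}. On each
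of the finitely many ray classes used there, the sign is fixed and $c$ is a fixed
periodic function. For auxiliary $d$ one has $R(p)=1$. For $d=5$,
\[
 R(p)=\leg{r-1+s}{p},\qquad r^2\equiv5,\quad s^2\equiv1+r\pmod p.
\]
\end{theorem}

\begin{theorem}\label{thm:D}
Let $d$ be an auxiliary prime. There is $\beta>0$ such that, for $j=2$ and $j=3$,
\[
 \#\{p\in\PP_d(X):\Sha(A_{dp})[2^\infty]\simeq(\Z/2^j\Z)^2\}
 =2^{1-j}\,\#\PP_d(X)+O_d(X^{1-\beta}).
\]
These curves have rank zero. Thus $2dp$ is not $\theta$-congruent for at least
three quarters of the primes in $\PP_d$.
\end{theorem}

Only Theorem~\ref{thm:B} is conditional. We know of no earlier density theorem for
a third Cassels--Tate pairing in a family of prime twists of an elliptic curve. We
do not evaluate the function $c$, and we do not obtain the density of $a_{5p}=3$;
see Section~\ref{sec:last}.

Section~\ref{sec:jacobi} proves \eqref{eq:closed}. Section~\ref{sec:spin} contains
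the analytic estimates and finishes Theorems~\ref{thm:A} and~\ref{thm:B}.
Section~\ref{sec:third} proves Theorem~\ref{thm:C}, and Section~\ref{sec:last}
deduces Theorem~\ref{thm:D}.

Throughout, $K=\Q(\sqrt d)$, and $\alpha'$ is the conjugate of $\alpha\in K$. The
absolute norm is $\Nm$. We write $\chi_c$ for the quadratic Galois character of
$\sqrt c$, with values in $\{0,1\}$, and $\delta_{\rm odd}$ for the part of the
ideal $(\delta)$ prime to $2$.

\section{The conic character as a Jacobi symbol}\label{sec:jacobi}

Put $k=(-1)^{(b-1)/2}$, $A=k(a+5b)$ and $B=5k(a+b)$. By \cite[Section 4.1]{LX}, the
conic
\[
 c^2=Au^2+2Buv+5Av^2
\]
has rational points, and every primitive integral point satisfies $5\nmid u$ and
$\varrho(p)=\eps_a(u/5)$.

\begin{proof}[Proof of \eqref{eq:closed}]
We have $A\equiv1\pmod4$ and $(A,2B)=1$. At a prime $\ell\nmid A$, the character
$\psi=(\,\cdot\,/|A|)$ equals the Kronecker symbol $(A/\ell)$.

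Modulo each prime dividing $A$, the conic has the smooth point $(2B,1,2B)$. Over
$\Z_2$ it has the point $(1,0,\sqrt A)$ or $(0,1,\sqrt{5A})$, according as
$A\equiv1$ or $5\pmod8$. By weak approximation there is a primitive point with
$(uv,A)=1$, with $u$ odd in the first case and $v$ odd in the second.

The equation and these parity conditions give $\psi(\ell)=1$ for every prime
$\ell\mid v$, and $\psi(\ell)=(\ell/5)$ for every prime $\ell\mid u$. Hence
$\psi(|uv|)=(u/5)$. Next, $2Buv\equiv c^2\pmod A$. If $A>0$ then $\psi(-1)=1$, and
if $A<0$ then $Buv>0$. In both cases $\psi(|2Buv|)=1$. Since
$2|B|\equiv8a\pmod A$, we obtain $(u/5)=\psi(2a)$.
\end{proof}

As $4\mid a$, the symbol $(a/\cdot)$ has period $a$ on positive odd integers. Also
$(a/5)=1$. Therefore
\begin{equation}\label{eq:closed2}
 \varrho(p)=\eps_a\leg2{a+5b}\leg a{a+b}.
\end{equation}

\section{Spin symbols over primes}\label{sec:spin}

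\subsection{The symbols and a determinant identity}

We treat two cases together.
\begin{enumerate}
\item[(I)] Let $d=5$, $L=\widetilde L=K$, $L'=\Q$, $n=2$ and $N_0=2$. Let $\iota$ be
conjugation. The coordinates of $z=a+b\sqrt5$ are $(x,y)=(a+b,a)$.
\item[(II)] Let $L=K(\sqrt\eta)$, where $\eta$ is a unit of norm $-1$. Its normal
closure $\widetilde L=L(i)$ is dihedral of degree eight. Let $\iota$ be the
involution that fixes $i$ and exchanges $\sqrt\eta$ with $i/\sqrt\eta$, and let $L'$
be its fixed field. Put $n=4$ and $N_0=160d$. The coordinates $x,y\in L'$ of $z\in L$
are defined by $z=x+y\sqrt d$.
\end{enumerate}
In both cases $\widetilde L=L'(\sqrt d)$ and $L\cap L'=\Q$. Let $\OO^+$ be the set of
$z\in\OO_L$ that are prime to $d$, congruent to $1$ modulo $N_0$, and positive at
the real places. For $z\in\OO^+$ the coordinates are integral and $x$ is odd. In
case (I) we have $x>0$, and in case (II) we have $x\equiv1\pmod{16}$. Define
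\begin{equation}\label{eq:symbol}
 [z]=\leg yx_{n,L'}.
\end{equation}
This is Kubota's symbol \cite{Kubota}. It is nonzero exactly when $(z,\iota z)=1$.
Its use over primes begins with \cite{FI}; compare \cite{Milovic,Merikoski,Xiao}.
The next identity, in the quadratic case, also goes back to \cite{FI}.

\begin{lemma}\label{lem:det}
Let $z_1\ne z_2$ in $\OO^+$ have nonzero symbols, and suppose
$x_1\equiv x_2\pmod{16}$. Put $\delta=x_1y_2-x_2y_1$, and define $\lambda$ by
$(x_1,y_1)\equiv\lambda(x_2,y_2)\pmod\delta$. Then
\[
 [z_1]=[z_2]\leg\lambda{\delta_{\rm odd}}_n.
\]
\end{lemma}

\begin{proof}
If $\delta=0$, then $z_1/z_2$ is a positive rational unit. So $\delta\ne0$. Put
$t=x_1/x_2$ and consider the $n$th power Hilbert symbols of $t$ and
$y_1-ty_2=-\delta/x_2$. They are trivial above $2$ and $\infty$, where $t$ is an
$n$th power. At an odd prime $\fl$, put $e_i=\ord_\fl x_i$. We claim that the tame
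symbol is
\[
 \leg{y_1}\fl^{-e_1}\leg{y_2}\fl^{e_2}\leg\lambda\fl^{\ord_\fl\delta},
\]
where factors with exponent zero are omitted. If $e_1>e_2$, the symbol is
$(y_1/\fl)^{e_2-e_1}$ and $\ord_\fl\delta=e_2$. If $e_1<e_2$, it is
$(t,-ty_2)=(y_2/\fl)^{e_2-e_1}$ and $\ord_\fl\delta=e_1$. If $e_1=e_2$, it is
$(t/\fl)^{\ord_\fl\delta-e_1}$, and $t\equiv\lambda$ when this exponent is positive.
Since $\lambda\equiv y_1/y_2$ whenever $e_1,e_2>0$, the claim holds in each case.
Hilbert reciprocity finishes the proof.
\end{proof}

Multiplying $z_1,z_2$ by $w\in\OO^+$ multiplies $\delta$ by $w\,\iota w$. If the new
symbols are nonzero, the new $\lambda$ is $z_1/z_2$ modulo $\iota w$, and all primes
of $\iota w$ are split over $L'$. Comparing the two instances of the lemma gives
\begin{equation}\label{eq:mult}
 [zw]=\gamma\,[z]\leg z{\iota w}_{n,\widetilde L}\qquad(z,w\in\OO^+),
\end{equation}
where $\gamma$ depends only on $w$ and $z\bmod32$. It lies in $\mu_n$ if $[w]\ne0$,
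and is zero otherwise.

Let $c$ be a function on $\OO_L$ of period $N$. Let $\mathcal U$ be the group of
$n$th powers of units in $\OO^+$ congruent to $1$ modulo $32N$. By \eqref{eq:mult},
both $c(z)$ and $[z]$ are invariant under $\mathcal U$.

\begin{theorem}\label{thm:spin}
Suppose $n\nmid j$, and let $\fa$ be an integral ideal prime to $dN_0$. There is
$\beta>0$ such that
\[
 \sum_{\Nm\fp\le X}\ \sum_{\substack{z\in\OO^+/\mathcal U\\(z)=\fp\fa}}
 c(z)[z]^j\ll X^{1-\beta},
\]
where $\fp$ runs over the prime ideals of $L$.
\end{theorem}

\subsection{Linear sums}

Put $g=[L:\Q]$.

\begin{proposition}\label{prop:linear}
There is $\xi>0$ with the following property. Let $\mathcal B$ be a convex subset
of the ball of radius $H$ in $L\otimes\mathbb R$, and let $M\le H^\xi$ be a multiple
of $dN_0$. The sum $\Sigma$ of $[z]^j$ over the elements of $\OO^+\cap\mathcal B$ in
one class modulo $M$ is $O(H^{g-\xi/3})$.
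\end{proposition}

\begin{proof}
In case (I), fix $x$ and sum over $y$. P\'olya--Vinogradov gives
$O(MH^{1/2+\eps})$ unless $x$ is a square times a divisor of $M$. Hence
$\Sigma\ll MH^{3/2+\eps}$.

In case (II), a line gives a sum of length $H$ to a modulus near $H^4$, just
outside Burgess's range. We therefore use planes, and a rank two form of Burgess's
argument (compare \cite{AS}). Constants in $O(\xi)$ are absolute.

\emph{Reduction to planes.}
The coordinates $x,y$ are integral on $\Lambda=\Z+N_0\OO_L\simeq\Z^4$, and $[z]\ne0$
forces $z$ to be primitive in $\Lambda$. Put $T=H^{4/3-\xi}$. For $T<m\le2T$, sort
the terms by their image in $\mathbb P^3(\Z/m\Z)$ and apply Cauchy's inequality.
Averaging over $m$ gives
\begin{equation}\label{eq:cauchy}
 |\Sigma|^2\ll T^{2+\eps}\sum_{T<m\le2T}\ \sum_{m\mid z_1\wedge z_2}
 [z_1]^j\,\overline{[z_2]}^{\,j}.
\end{equation}
The diagonal contributes $O(H^{8-3\xi+\eps})$. Any other pair lies in a unique
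primitive sublattice $P$ of rank two, of covolume $\Delta$, and spans a subgroup of
index $me$ in $P$. Here $e\Delta\ll H^{2/3+\xi}$, and $P$ has $O(H^2/\Delta)$ points
in the ball. By the Pl\"ucker relation and the divisor bound, there are
$O(\Delta^{4+\eps})$ lattices $P$ of covolume at most $\Delta$. So those with
$\Delta\le H^{2/3}$ contribute $O(H^{8-2\xi+\eps})$. The same bound holds for any
$O(H^{8/3+\eps})$ of the others.

Let $\delta_P\in\OO_{L'}\setminus\{0\}$ be the determinant of the coordinates of a
basis of $P$. Number the embeddings of $L$ so that $1,3$ agree on $K$. The
Pl\"ucker coordinates of $P$ in these embeddings satisfy
$p_{13}p_{24}=p_{12}p_{34}+p_{14}p_{23}$. The four coordinates on the right are
determined by $\delta_P$. Moreover $p_{13}=\mu\sqrt\eta$ with $\mu\in\OO_K$ of size
$O(\Delta)$, and the relation determines $\mu\mu'$. Thus each value of $\delta_P$,
and so each value of $\Nm\delta_P\ll H^{8/3+4\xi}$, comes from $O(H^\eps)$ lattices.
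We may therefore assume that $\Delta>H^{2/3}$, that $\Nm\delta_P>H^{8/3}$, and that
the squarefull part of $\Nm\delta_P$ is at most $H^{8\xi}$.

There are $O(H^{4+4\xi+\eps})$ remaining pairs $(P,z_2)$. We show that for each of
them the sum over $e\ll H^\xi$ and $z_1$ is $O(H^{4/3-3\xi})$. Then
\eqref{eq:cauchy} gives $|\Sigma|^2\ll H^{8-\xi+\eps}$, as required.

\emph{The symbol on a plane.}
For $\fl\mid\delta_P$ and $z\in P$, write
$(x,y)\equiv\lambda_\fl(z)(x_2,y_2)\pmod\fl$. For coprime rational integers
$\lambda,t$ with $t$ odd, taking norms gives
$(\lambda/t)_{4,L'}=(\lambda/t)_{2,\Q(i)}=1$. Hence Lemma~\ref{lem:det} yields
\[
 [z_1]=[z_2]\prod_{\fl\mid\delta_P,\ \fl\nmid2}
 \leg{\lambda_\fl(z_1)}\fl_4^{\ord_\fl\delta_P}
\]
for primitive $z_1\in P\cap\OO^+$. This also holds if $[z_1]=0$, since a prime
dividing $x_1$ and $y_1$ then divides $\delta_P$.

Remove primitivity by M\"obius inversion over the integers $f$ with $z_1\in fP$.
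The terms $f>H^{4\xi}$ contribute $O(H^{4/3-4\xi}+H\log H)$ for each $e$. For
smaller $f$, let $q$ be the product of the primes $\ell\nmid efM$ that divide
$\Nm\delta_P$ exactly once. Put $M_1=efM\Nm\delta_P/q$. Then
\[
 q=H^{8/3+O(\xi)},\qquad M_1=H^{O(\xi)},\qquad (q,M_1)=1.
\]
Each $\ell\mid q$ lies below one prime of $\delta_P$, which has degree one. The
corresponding $\lambda_\fl$ combine to a surjection $\lambda:P\to\Z/q\Z$. The other
factors and all congruence conditions are constant on cosets of $M_1P$, and the
condition $T<m\le2T$ defines two strips. We are left with $H^{O(\xi)}$ sums
\[
 S=\sum_{z\in\mathcal C}\chi(\lambda(z)),
\]
where $\chi$ is primitive modulo $q$, and $\mathcal C$ is the part of a coset of
$M_1P$ in a convex subset of the ball. If $\lambda(z)=0$, then $\fl^2$ divides
$z\,\iota z=x^2-dy^2$ for each of our primes $\fl$, so $q^2\mid\Nm z$. Thus nonzero
vectors of $\ker\lambda$ have length $\gg q^{1/2}$.

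\emph{Burgess's argument.}
A reduced basis of $P$ has length $O(\Delta)$. By inclusion--exclusion, some
combination $h$ of it with coefficients $O(H^\eps)$ has $(\lambda(h),q)=1$. Put
$U=H^{1/8}$. Shift $z$ by $uvM_1h$, where $u\in(U,2U]$ is a prime not dividing $q$
and $1\le v\le U$. Counting points near the boundary, this changes $S$ by
$O(H^{5/4+O(\xi)})$. So
\[
 S\ll H^{5/4+O(\xi)}+U^{-2+\eps}\sum_{r\bmod q}\nu(r)
 \Bigl|\sum_{v\le U}\chi(r+v)\Bigr|,
\]
where $\nu(r)$ counts the pairs $(z,u)$ with $\lambda(z)\equiv ru\lambda(M_1h)$. Two
pairs with the same $r$ give a vector $u'z-uz'\in\ker\lambda$ of length
$O(H^{9/8})$, which must vanish. Then $u=u'$ or $u\mid z$. Hence $\sum\nu(r)$ and
$\sum\nu(r)^2$ are both $O(H^{4/3}U)$. For squarefree $q$, Weil's bound gives
\cite{Burgess}
\[
 \sum_{r\bmod q}\Bigl|\sum_{v\le U}\chi(r+v)\Bigr|^{24}
 \ll q^\eps(qU^{12}+q^{1/2}U^{24})\ll q^{1/2+\eps}U^{24}.
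\]
H\"older's inequality now gives $S\ll H^{4/3-1/192+O(\xi)}$. This suffices when
$\xi$ is small.
\end{proof}

\subsection{Bilinear sums and the sieve}

We use \cite[Proposition 5.2]{FIMR} in the following form. Let $(a_\fn)$ be a
bounded sequence on the ideals of a number field. Suppose that for some
$\beta_1>0$, uniformly in $\mathfrak d$ and in coefficients bounded by one,
\[
 \sum_{\substack{\Nm\fn\le X\\\mathfrak d\mid\fn}}a_\fn\ll X^{1-\beta_1},\qquad
 \sum_{\Nm\fn_1\le X_1}\sum_{\Nm\fn_2\le X_2}b_{\fn_1}b'_{\fn_2}a_{\fn_1\fn_2}
 \ll\frac{(X_1X_2)^{1+\eps}}{\min(X_1,X_2)^{\beta_1}}.
\]
Then $\sum_{\Nm\fp\le X}a_\fp\ll X^{1-\beta}$ for some $\beta>0$.

\begin{proof}[Proof of Theorem~\ref{thm:spin}]
For each narrow ray class modulo $N_0$, choose degree one primes $\fb_1$ in the
class and $\fb_2$ in its inverse, with distinct norms prime to $dN_0\Nm\fa$. Let
$a_\fn$ be the inner sum in the theorem, with $\fn$ in place of $\fp$, if $\fn$ is
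prime to all these norms. Put $a_\fn=0$ otherwise.

The linear sum runs over $z$ in a dilate, by $H\asymp X^{1/g}$, of a bounded region
with Lipschitz boundary \cite[Chapter VI, \S3]{Lang}. The weight of $[z]^j$ has a
period $M\ll\Nm\mathfrak d$. If $\Nm\mathfrak d>H^\tau$, the trivial bound saves a
power. Otherwise split the sum into classes modulo $M$ and cubes of side
$H^{1-\tau}$, with boundary error $O(H^{g-\tau})$. For small $\tau>0$,
Proposition~\ref{prop:linear} saves a power.

In the bilinear sum, fix the ray class of $\fn_1$. For nonzero terms we can write
$\fn_1\fb_1=(z)$ and $\fn_2\fa\fb_2=(w)$, where $z,w\in\OO^+$ have conjugates
$O(X_1^{1/g})$ and $O(X_2^{1/g})$. The generators of $\fn_1\fn_2\fa$ modulo
$\mathcal U$ are $zw/t$, where $t$ runs over finitely many generators of
$\fb_1\fb_2$. We have $[t]\ne0$, and $zw/t$ is prime to $\iota t$. Apply
\eqref{eq:mult} to $(zw/t)\cdot t$ and to $z\cdot w$, and fix $z,w$ modulo a
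suitable constant. This leaves finitely many sums
\[
 S=\sum_z\sum_wb_zb'_w\psi_w(z),\qquad\psi_w(z)=\leg z{\iota w}_n^j.
\]
By power reciprocity $\psi_w(z)$ is a constant times $\psi_z(w)$, so we may assume
$X_2\le X_1$. Apply H\"older's inequality with exponent $12$ in $w$, multiply out,
and apply Cauchy's inequality in the product of the twelve $z$'s. This gives
\[
 |S|^{24}\ll X_2^{22}X_1^{12+\eps}\sum_{w_1,w_2}
 \Bigl|\sum_z\psi_{w_1}(z)\overline{\psi_{w_2}(z)}\Bigr|,
\]
where $z$ now runs over a full cube in $\OO_L$ of side $\asymp X_1^{12/g}$.

If a prime $\ell$ divides $\Nm w$ exactly once, then $\OO_L$ surjects onto the
$\ell$-part of $\OO_{\widetilde L}/(\iota w)$. In case (II) this follows from
$L\otimes L\simeq L\times L\times\widetilde L$, since $\ell\nmid2d$. So
$\psi_{w_1}\overline{\psi_{w_2}}$ is nontrivial unless $\Nm(w_1w_2)$ is squarefull,
which happens for $O(X_2^{1+\eps})$ pairs. Its period is $O(X_2^2)$, so for the
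other pairs the inner sum is $O(X_1^{12}/X_2)$. Hence
$S\ll(X_1X_2)^{1+\eps}X_2^{-1/24}$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:A}]
Use case (I) with $\fa=(1)$. Both primes above $p\in\PP_5$ have generators in
$\OO^+$, and each $\mathcal U$-orbit of generators contains one of the form
\eqref{eq:ab}. By \eqref{eq:closed2}, $\varrho(p)=c(z)[z]$ for a periodic $c$. We take
$c(z)=0$ unless $\Nm z\equiv11\pmod{40}$. Theorem~\ref{thm:spin} then gives
$\sum_{p\in\PP_5(X)}\varrho(p)\ll X^{1-\beta}$.
\end{proof}

\subsection{Governing fields}

The next proof adapts the enlarging and switching of moduli in \cite{FI}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Work in case (I), and write $f(p)=f(\Frob_p)$. Each prime above $p\in\PP_5$ has
exactly one generator $z=\sqrt p\,\exp\vartheta$ in $\OO^+$ with
$0<\vartheta\le6\log\phi$. Let $\mathcal A$ be the set of these generators in one class
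modulo $160$, with $p$ in a subinterval of $(X,2X]$. By \eqref{eq:closed2}, it is
enough to bound $\Sigma=\sum_{z\in\mathcal A}f(p)[z]$.

Let $e\le X$, let $\chi$ be a character of $(\Z[\sqrt5]/e)^\times$, and let $t,t'$ be
real. Under GRH,
\begin{equation}\label{eq:grh}
 \sum_{z\in\mathcal A}f(p)\chi(z)p^{it}\exp(it'\vartheta)
 \ll X^{1/2}\bigl(X(1+|t|+|t'|)\bigr)^\eps,
\end{equation}
unless the conductor of $\chi$ divides a constant $N_f$. To see this, expand the
congruence condition in characters. Expand the dependence on $\vartheta$ in Hecke
characters by a truncated Fourier series, which costs a logarithm. Expand $f$ over
$K$ in characters induced from cyclic subgroups. The result is a combination of
prime sums of Hecke characters of fixed fields. None is a power of the norm unless
the conductor of $\chi$ is bounded.

Put $\mathcal K_m(z_1,z_2)=(\lambda/m_{\rm odd})$ if
$(x_1,y_1)\equiv\lambda(x_2,y_2)\pmod m$ for some $\lambda$, and
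$\mathcal K_m(z_1,z_2)=0$ otherwise. Then
\[
 Q_m=\sum_{z_1,z_2\in\mathcal A}f(p_1)\overline{f(p_2)}\,[z_1][z_2]\,\mathcal K_m(z_1,z_2)
\]
is a sum of squared absolute values, indexed by $\mathbb P^1(\Z/m\Z)$. If $m$ is a
square, the Jacobi symbol is trivial and Cauchy's inequality gives
$Q_m\gg m^{-1-\eps}|\Sigma|^2$. Take $D=X^{1/3}$ and a smooth $W\ge0$, supported in
$[1/2,3]$ and equal to one on $[1,2]$. Then
\[
 |\Sigma|^2\ll D^{1/2+\eps}\sum_mW(m/D)Q_m.
\]
The diagonal contributes $O(DX)$ to the last sum. Off the diagonal write
$|\delta|=me$. Lemma~\ref{lem:det} says that $[z_1][z_2]\mathcal K_m=\mathcal K_e$, so
these terms give
\[
 \sum_{e\ll X/D}\ \sum_{z_1,z_2}f(p_1)\overline{f(p_2)}\,\mathcal K_e(z_1,z_2)\,
 W\Bigl(\frac{\sqrt{p_1p_2/5}\,|\sinh(\vartheta_1-\vartheta_2)|}{eD}\Bigr).
\]
The kernel $\mathcal K_e$ is the average of $\chi(z_1)\overline{\chi(z_2)}$ over the
$\gg e^{1-\eps}$ characters $\chi$ that extend $(\cdot/e_{\rm odd})$ from
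$(\Z/e\Z)^\times$. The weight is a smooth function of $\log(p_1p_2/X^2)$ and
$(\vartheta_1-\vartheta_2)X/(eD)$. After a harmless cutoff, its support and derivatives
are bounded uniformly in $e$. Fourier inversion therefore separates the variables.
By \eqref{eq:grh}, the characters with conductor not dividing $N_f$ contribute
$O(X^{1+\eps})$ for each $e$.

There are $O(1)$ other characters. They occur only when $e$ is a square times a
divisor of $2N_f$. Since $O(XeD)$ pairs have $|\delta|\le3eD$, they contribute
$O(X^{1+\eps}D)$ for each such $e$. Altogether
\[
 |\Sigma|^2\ll X^\eps D^{1/2}\bigl(DX+X^2/D+X^{3/2}D^{1/2}\bigr)\ll X^{11/6+\eps}.
\]
A governing field would give an $f$ with $\varrho(p)f(p)=1$ for all large
$p\in\PP_5$, contradicting this bound.
\end{proof}

\section{The third reciprocity law}\label{sec:third}

\subsection{Explicit $4$-Selmer classes}

Let $d$ be $5$ or an auxiliary prime. The class number $h$ of $K$ is odd, and its
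fundamental unit $\eps_d$ has norm $-1$. For $p\in\PP_d$, choose a prime $\fq\mid p$
of $K$ and a totally positive generator $\alpha$ of $\fq^h$. It is unique up to
squares. We normalize $\fq$ and define four constants as follows:
\[
\begin{array}{c|c|c}
 d&\text{normalization}&(k_1,k_2,k_3,k_4)\\\hline
 5&\alpha'/(4+\sqrt5)\text{ is a square at }2&(-1,-\sqrt5\phi,2\phi,\phi)\\
 \text{auxiliary}&\eps_d\alpha'\equiv1\pmod4&(1,\nu,\eps_d,\eps_d).
\end{array}
\]
In the second row, $\nu$ is a totally positive generator of $\fl^h$, where $\fl\mid5$
is the prime at which $\alpha'$ is a nonresidue. There is exactly one such prime,
because $(p/5)=-1$.

Exactly one $\fq$ is normalized. For $d=5$, the unit $\alpha'/(4+\sqrt5)$ of
$K\otimes\Q_2$ has square norm, so it is plus or minus a square. Replacing $\alpha'$
by $\alpha$ changes the sign, since $-p$ is a square there and $-1$ is not. For
auxiliary $d$, the norm of $\eps_d\alpha'$ is $1$ modulo $8$, so
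$\eps_d\alpha'\equiv\pm1\pmod4$; and $\alpha\equiv-\alpha'\pmod4$.

Put $m=d\alpha\alpha'$ and $E=A_m\simeq A_{dp}$. Let $T_1=(m,0)$ and $T_2=(0,0)$. In
the Kummer coordinates $(x,x-m)$, a pair $(b_1,b_2)$ stands for
$\chi_{b_1}T_1+\chi_{b_2}T_2$. The Kummer classes of $T_1,T_2$ are $(m,5)$ and
$(-1,-m)$.

For $b\in K^\times$, choose square roots $r_0,r_1$ of $b,b'$, and define a Galois
cochain by $g(r_0)=(-1)^{\zeta_b(g)}r_{\chi_d(g)}$. Its coboundary is
\begin{equation}\label{eq:zeta}
 \partial\zeta_b=\chi_{bb'}\cup\chi_d.
\end{equation}
Put $(c_1,c_2,c_3,c_4)=(k_1\alpha',k_2,k_3,k_4\alpha')$, choose halves $\widetilde T_i$
of $T_i$, and set
\begin{equation}\label{eq:u}
 u_1=\chi_d\widetilde T_1+\zeta_{c_1}T_1+\zeta_{c_2}T_2,\qquad
 u_2=\chi_d\widetilde T_2+\zeta_{c_3}T_1+\zeta_{c_4}T_2.
\end{equation}
The coboundaries of $\chi_d\widetilde T_1$ and $\chi_d\widetilde T_2$ are
$(\alpha\alpha',5)\cup\chi_d$ and $(-1,-\alpha\alpha')\cup\chi_d$. The norms of the
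$c_i$ are $\alpha\alpha',5,-1,-\alpha\alpha'$ up to squares. So $u_1,u_2$ are cocycles
with values in $E[4]$, and $2u_i=\chi_dT_i$. Over $K$ they restrict to $(c_1,c_2)$ and
$(c_3,c_4)$.

\begin{proposition}\label{prop:selmer}
The classes $\chi_dT_1,\chi_dT_2$ form a basis of $\Sel_2^0(E)$. Both $u_i$ lie in
$\Sel_4(E)$, and all four $c_i$ are squares at $\fq$.
\end{proposition}

\begin{proof}
By \cite[Proposition 3.8]{LX}, the first assertion holds for $d=5$, and
$\Sel_2^0(A_p)=0$ for $p\equiv7,23\pmod{40}$. An auxiliary $d$ is a square at
$2,5,p,\infty$, while $-1,2,5,p$ are squares at $d$. The local image at $d$ is spanned
by $(d,1)$ and $(1,d)$. Hence $\Sel_2(A_{dp})=\Sel_2(A_p)\oplus\chi_dE[2]$.

The $u_i$ are unramified outside $10dp$. We may omit the local condition at one
prime $\ell\ne5$ dividing $dp$. Indeed $E(\Q)[2]$ generates $E(\Q_\ell)/4E(\Q_\ell)$,
so that condition follows from the others by reciprocity and local duality. At a
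place split in $K$, the condition says that $(c_1,c_2)$ and $(c_3,c_4)$ lie in the
local $2$-descent image. At $p$, every nonzero element of that image is ramified.
So the condition at $p$ says that the $c_i$ are squares at $\fq$.

\emph{The case $d=5$.}
We omit $p$. Put $\alpha_0=4+\sqrt5$. The curve $A_{55}$ has the points
$P_1=(245/4,2625/8)$ and $P_2=(100,1200)$, with Kummer classes $\chi_5T_1$ and
$\chi_5T_2$. If $r_1,r_2,r_3$ are square roots of $x,x-55,x+220$ at a point, one of its
halves has Kummer class $((r_1+r_2)(r_1+r_3),(r_1+r_2)(r_2+r_3))$. We take
\[
\begin{array}{c|c|ccc}
 &(r_1,r_2,r_3)&r_1+r_2&r_1+r_3&r_2+r_3\\\hline
 P_1&\frac12(-7\sqrt5,5,15\sqrt5)&-\sqrt5\alpha_0\phi^{-2}&4\sqrt5&5\alpha_0\phi^{-1}\\
 P_2&(10,-3\sqrt5,8\sqrt5)&\sqrt5\alpha_0\phi^{-3}&2\sqrt5\alpha_0&5\sqrt5.
\end{array}
\]
So $P_1,P_2$ have $4$-descent cocycles with doubles $\chi_5T_1,\chi_5T_2$ and with
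restrictions $(-\alpha_0,-\sqrt5\phi)$ and $(2\phi,\phi\alpha_0)$ over $K$. At
$v=2,5,\infty$, the element $\alpha'/\alpha_0$ is a square and $E\simeq A_{55}$. There
$u_i$ differs from the cocycle of $P_i$ by a homomorphism to $E[2]$ that vanishes
over $K$. This lies in $\chi_5E[2]$, so it satisfies the local condition.

\emph{Auxiliary $d$.}
We omit $d$. At infinity, $c_1c_2$ and $c_3c_4$ are positive, as required. At $2$, we
have $m\equiv7\pmod8$, and the image consists of the pairs of units with second
entry $1$ modulo $4$ \cite[Section 3]{LX}. We need $\nu\equiv1\pmod4$. Its norm shows
that $\nu\equiv\pm1\pmod4$. The unit $\eps_d$ is a square at $\fl$, and is $-1$
modulo $4$ at exactly one dyadic prime. So Hilbert reciprocity for $(\eps_d,\nu)$
gives the plus sign. At $5$, the image is spanned by $(1,m)$ and $(m,5)$, with $m$ a
nonresidue. Our two pairs lie in it at $\fl$.

It remains to work at $\fq$. Quadratic reciprocity gives
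$(\nu/\fq)=(\alpha/\fl)=1$. It also gives $(\eps_d/\fq)=1$, because $\alpha$ is totally
positive and $\alpha\equiv-\eps_d\pmod4$. Finally write $\alpha=a+b\sqrt d$ with
integers $a>0$ and $b$, and let $a_0$ be the odd part of $a$. Since $p^h=a^2-db^2$,
\[
 \leg{\alpha'}\fq=\leg{2a}p=\leg{-p}{a_0}=\leg d{a_0}=\leg ad=\leg pd_4=1.\qedhere
\]
\end{proof}

Thus $u_1,u_2$ map to a basis of $\Sel_{2^\infty}(E)[4]\simeq(\Z/4\Z)^2$. If $a_{dp}$ is
finite, their pairing is $2^{2a_{dp}-4}$ times an element of order $2^{a_{dp}}$. If
$a_{dp}=\infty$, it is zero. This proves the assertion about the order of $\omega$ in
Theorem~\ref{thm:C}.

\subsection{The quartic parameter space}\label{sec:param}

Use case (II) with $\eta=k_1k_4$. Since $c_1c_4$ is a square at $\fq$, this prime
splits in $L$. Call the two primes $\fp$ above it \emph{admissible}. Fix a narrow ray
class modulo $N_0$ and a degree one prime $\fa$ in its inverse. For $\fp$ in the
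class, write
\[
 \fp\fa=(z),\qquad z\in\OO^+.
\]
If $k$ is a totally positive generator of $(\Nm_{L/K}\fa)^h$, then
$\alpha=k\Nm_{L/K}z$ up to squares, and we use this representative from now on. In
particular, for degree one primes, admissibility and the constants $k_i$ depend only
on the ray class. We fix an admissible class.

Let $V$ be the affine space with $V(\Q)=L$. Its geometric coordinates are the
conjugates $z_1=z$, $z_2=\iota z$, $z_3,z_4$, numbered so that $\alpha=kz_1z_3$ and
$\alpha'=k'z_2z_4$. Put
\[
 Z_{ij}=\{z_i=z_j=0\},\qquad Y=V\setminus\bigcup_{i<j}Z_{ij},\qquad
 T=\{z_1z_2z_3z_4\ne0\}.
\]
Formula \eqref{eq:u} defines cocycles on a finite \'etale Galois cover of $T$. Lift
$u_1$ to a cochain $f$ with values in $E[16]$, by a fixed set-theoretic section
sending $0$ to $0$. The Weil pairing gives a $3$-cocycle
\[
 \kappa=\partial f\cup u_2
\]
on $T$ with values in $\mu_4$.

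A \emph{trivialization} of a $3$-cocycle is a $2$-cochain with that coboundary, taken
modulo coboundaries. Two trivializations differ by a class in $H^2(\,\cdot\,,\mu_4)$.
To pull back, glue and corestrict them, we map Galois cochains to one fixed
injective resolution of $\mu_4$ on the big \'etale site. This language is that of
arithmetic Chern--Simons theory \cite{Kim}.

Suppose that $u_1,u_2$ satisfy the local conditions at a point of $T(\Q_v)$. Lift
$u_1$ to a cocycle $f_v$ in the local $16$-descent image. Then
$s_v=(f-f_v)\cup u_2$ trivializes $\kappa$ at that point, independently of the choice
of $f_v$. By the Weil pairing definition \cite[Definition 3.2]{MS},
\begin{equation}\label{eq:CT}
 \langle u_1,u_2\rangle_{\mathrm{CT}}=\sum_v\inv_v(s_v-t)
\end{equation}
for any trivialization $t$ at the rational point $z$.

We shall extend $\kappa$ to $Y$, where a class is determined up to a constant by
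its residues along the $Z_{ij}$. The quartic symbol has the same residues.

\subsection{Extension and residues}

Over $K$, the cocycles $u_i$ are homomorphisms to $E[2]$ that do not involve
$\sqrt\alpha$. A Galois element $g$ acts on $E[16]$ as $(-1)^{\chi_\alpha(g)}g_0$, where
$g_0$ fixes $\sqrt\alpha$ and agrees with $g$ on $\overline\Q(\sqrt{\alpha'})$. Thus
\begin{equation}\label{eq:df}
 \partial f(g,g')=\partial f(g_0,g_0')-2\chi_\alpha(g)\,g_0f(g').
\end{equation}
Pairing with $u_2$ gives
\[
 \kappa=\kappa_0+\chi_\alpha\cup(\chi_{c_1}\cup\chi_{c_4}+\chi_{c_2}\cup\chi_{c_3}),
\]
where $\kappa_0$ is defined wherever $\alpha'\ne0$, and $2\kappa_0=0$.

Over $L$ we have $\chi_{c_1}=\chi_{c_4}$. For any $b$, the cochain $\frac14\chi_b$ with
values in $\frac14\Z/\Z$ has coboundary $\frac12\chi_b\cup\chi_b$. For auxiliary $d$,
the character $\chi_{c_3}$ vanishes over $L$, and we put $\rho=0$. For $d=5$, the
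element $\gamma=\sqrt5-1+\sqrt{1+\sqrt5}$ of $K(\sqrt{k_3})$ has relative norm
$k_2k_3\phi^{-4}$. Define $\zeta_\gamma$ as in \eqref{eq:zeta} for this quadratic
extension, and put $\rho=\frac12\zeta_\gamma+\frac14\chi_{k_3}$. In both cases
$\partial\rho=\frac12\chi_{c_2}\cup\chi_{c_3}$ over $L$. Hence on $T_L$
\begin{equation}\label{eq:glue}
 \kappa=\kappa_0+\partial\bigl((\alpha)\cup\psi\bigr),\qquad
 \psi=\tfrac14\chi_{c_1}+\rho,
\end{equation}
where $(\alpha)$ is the Kummer cocycle with values in $\mu_4$.

The open set $W=\{z_2z_3z_4\ne0\}$ of $V_L$ is \'etale over $Y$, and $W\to Y$ is an
isomorphism over $Y\setminus T$. By Mayer--Vietoris, \eqref{eq:glue} glues $\kappa$ on
$T$ and $\kappa_0$ on $W$ to a cocycle $\bar\kappa$ on $Y$.

Purity \cite[Chapter VI, \S\S5 and 9]{Milne} gives the exact sequence
\begin{equation}\label{eq:purity}
 H^3(\Q,\mu_4)\longrightarrow H^3(Y,\mu_4)\longrightarrow
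 \Bigl(\bigoplus_{i<j}\mu_4^{\otimes-1}\Bigr)^{\operatorname{Gal}(\overline\Q/\Q)}.
\end{equation}
The second map takes the residues along the $Z_{ij}$. These planes form two Galois
orbits, represented by $Z_{13}$ and $Z_{12}$.

\begin{lemma}\label{lem:residue}
The residue of $\bar\kappa$ is zero along $Z_{13}$ and has order four along $Z_{12}$.
\end{lemma}

\begin{proof}
We work over $\mathbb C$. Near a general point of $Z_{ij}$, the space $Y$ is up to
homotopy a $3$-sphere, the union of solid tori around $z_i=0$ and $z_j=0$. On these,
$\bar\kappa$ has unique trivializations $\tau_i,\tau_j$. The residue is the class of
$\tau_i-\tau_j$ on their common boundary. By construction
$\tau_1=\tau_0+(\alpha)\cup\psi$, where $\tau_0$ trivializes $\kappa_0$ on the solid
torus. The other $\tau_i$ are given by the Galois conjugate formulas.

Near $Z_{13}$, the function $\alpha'$ does not vanish. Both $\tau_1$ and $\tau_3$ are
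pulled back from the product of a punctured $\alpha$-disc and an $\alpha'$-disc. This
product has $H^2=0$, so they agree.

Near $Z_{12}$, the functions $\alpha,\alpha'$ are transverse coordinates. Let
$e=\chi_\alpha\cup\chi_{\alpha'}$ be the class of order two on the boundary torus. We
have $2\kappa=\partial f\cup\chi_dT_2$. Each embedding of $K$ trivializes the cocycle
$\chi_dT_2$, and the two resulting $0$-cochains differ by $T_2$. They give conjugate
trivializations $t_1,t_2$ of $2\kappa$, with $t_1-t_2=\partial f\cup T_2$.
Geometrically $u_1=\chi_{\alpha'}T_1$, and the first term in \eqref{eq:df} is pulled
back from a circle. So \eqref{eq:df} gives $t_1-t_2=e$.

In the cochains of \eqref{eq:glue}, $t_1$ is zero. The cocycle $2\tau_0$ lives on a
solid torus, so its class vanishes. Geometrically $2\psi=\frac12\chi_{\alpha'}$. Hence
$2\tau_1-t_1=e$, and by conjugation $2\tau_2-t_2=e$. It follows that
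$2(\tau_1-\tau_2)=e\ne0$.
\end{proof}

\subsection{Evaluation of the pairing}

\begin{proof}[Proof of \eqref{eq:law}]
Over $L'$, the plane $Z_{12}$ is $\{x=y=0\}$. Glue the zero cocycles on the open
subsets $\{x\ne0\}$ and $\{y\ne0\}$ of $Y_{L'}$ by the quartic symbol $(x)\cup(y)$. This
gives a $3$-cocycle with trivializations $t_x,t_y$ on the two open sets, whose
difference is that symbol. Its only residue is along $Z_{12}$ and has order four.
Let $\sigma$ be its corestriction to $Y$.

The plane $Z_{12}$ has $[L':\Q]=4$ distinct conjugates. By Lemma~\ref{lem:residue} and
\eqref{eq:purity}, one of the classes $\bar\kappa\pm\sigma$ is constant. Changing the
sign of the gluing, assume it is $\bar\kappa-\sigma$. Both classes are trivial at the
real point $z=1$, and $H^3(\Q,\mu_4)$ injects into $H^3(\mathbb R,\mu_4)$. So the
constant is zero. Choose a multiple $N$ of $N_0\Nm\fa$ such that all our
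constructions, and this equality, hold over $\Z[1/N]$. Fix a cochain there that
identifies $\bar\kappa$ with $\sigma$.

Let $(z)=\fp\fa$ with $p\nmid N$. Since $\Nm z$ is squarefree, $x$ and $y$ are coprime.
At each place of $L'$ take $t_y$ if it is a prime dividing $x$, and $t_x$ otherwise.
Corestriction gives trivializations $s'_v$ of $\sigma$, which extend over $\Z_v$ for
finite $v\nmid N$. In \eqref{eq:CT}, let $t$ be the corestriction of $t_x$. Then
$\sum_v\inv_v(s'_v-t)$ is, up to a fixed sign, the sum of the invariants of
$(x)\cup(y)$ at the primes dividing $x$. Therefore
\[
 \omega=[z]^{\pm1}\prod_v\exp\bigl(2\pi i\inv_v(s_v-s'_v)\bigr).
\]

At a finite $v\nmid Np$, both trivializations are unramified and the factor is one.

At $p$, the point $z$ lifts through $\fp$ to $W(\Z_p)$. By
Proposition~\ref{prop:selmer}, the cocycles $u_1,u_2$ vanish on the decomposition
group. So $\kappa$, $\kappa_0$ and $s_p$ vanish there, and $\psi$ is an unramified
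character. Since $s'_p$ extends over $\Z_p$ and $H^2(\Z_p,\mu_4)=0$, formula
\eqref{eq:glue} gives $s'_p=(\alpha)\cup\psi$. Its invariant is
$\pm\psi(\Frob_\fp)=\rho(\Frob_\fp)$. For auxiliary $d$ this is zero. For $d=5$ it is
$\frac12\zeta_\gamma(\Frob_\fp)$. Here $1+\sqrt5$ is a square at $\fq$, and not at the
conjugate prime because its norm is $-4$. So the factor at $p$ is $R(p)$.

Finally let $v\mid N\infty$. For finite $v$, let $\Omega_v$ be the compact set of
generators of $\fa\otimes\Z_v$ congruent to $1$ modulo $N_0$. Let $\Omega_\infty$ be the
identity component of $T(\mathbb R)$. The local conditions hold throughout
$\Omega_v$: the squareclass of $\alpha$ is constant for $v\mid10d\infty$, and $\alpha$
has even valuations for the other $v$.

A trivialization at a point of $\Omega_v$ extends uniquely to the henselization, and
hence to nearby points. This extension carries $s_v$ to $s_v$, since nearby points
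give the same squareclass of $\alpha$, hence the same curve and cocycles. It carries
$s'_v$ to $s'_v$, since the choice between $t_x$ and $t_y$ is locally constant. Thus
$\inv_v(s_v-s'_v)$ is locally constant on $\Omega_v$. It is constant for $v=\infty$ by
connectedness, and periodic for finite $v$ by compactness. The product of these
factors is $c(z)$.
\end{proof}

\section{Densities and remaining problems}\label{sec:last}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Here $R(p)=1$. Apply Theorem~\ref{thm:spin} in case (II) to the first three powers
of \eqref{eq:law}, in each admissible ray class. Primes of degree greater than one
contribute $O(X^{1/2})$. So the sums of $\omega,\omega^2,\omega^3$ over the pairs
$(\fp,z\bmod\mathcal U)$ with $\Nm\fp\le X$ are $O(X^{1-\beta})$. By
Theorem~\ref{thm:C}, the indicator functions of $a_{dp}=2$ and $a_{dp}=3$ are
\[
 \tfrac12(1-\omega^2)\qquad\text{and}\qquad\tfrac14(1-\omega+\omega^2-\omega^3).
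\]
Within a ray class, every $\fp$ occurs in the same number of pairs. Every
$p\in\PP_d$ lies below exactly two admissible primes. The theorem follows.
\end{proof}

These results are the first cases of the following statement.

\begin{conjecture}
Let $d$ be $5$ or an auxiliary prime. For every $j\ge2$, the primes with
$a_{dp}=j$ have relative density $2^{1-j}$ in $\PP_d$.
\end{conjecture}

We have proved it for $j=2$, and for $j=3$ when $d\ne5$. For $d=5$ and $j=3$, the
obstacle is the factor $R(p)$. It is governed by a nonabelian extension of $L$, so
Theorem~\ref{thm:spin} does not apply to it. A similar estimate for nonabelian
twists in case (I) would remove GRH from Theorem~\ref{thm:B}. The cases $j\ge4$
remain open.

\end{document}
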